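\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Ig}{Ig}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\newcommand{\heading}[1]{\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}

\begin{document}
\title{The Automorphisms of the Igusa Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ig(p^n)$ denote the Igusa curve of level $p^n$ in characteristic $p$.
We show that, when its genus is $\ge 2$, its only automorphisms are the diamond
operators, except for $p^n=17$ and $27$. The first exception is the Bolza curve.
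On the second we construct an explicit new automorphism of order 2.

For $p\ge 23$, we show that there are no exceptions after adding any level
structure prime to $p$. We also prove that, for $p>83$, an isomorphism between
two modular curves in characteristic $p$ comes from a matrix as soon as it
matches their supersingular points. Neither result needs a hypothesis on the
genus.
\end{abstract}
\maketitle

\section{Introduction}

For a prime power $p^n$, the Igusa curve $\Ig(p^n)$ over $k=\overline{\F}_p$
parametrises elliptic curves $E$ with a generator of the kernel of the iterated
Verschiebung $V^n:E^{(p^n)}\to E$ (\cite{Ig68} or \cite[Ch.~12]{KM85}). More
generally, let $\Gamma\subset SL_2(\Z)$ be a congruence subgroup of level prime
to $p$ and $X_\Gamma$ its modular curve over $k$. Adding a $\Gamma$-structure to
the moduli problem gives a smooth, projective, connected curve
$\Ig(\Gamma,p^n)$. It is a Galois cover of $X_\Gamma$, with group the diamond
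operators
$$D=(\Z/p^n\Z)^*/(\Gamma\cap\{\pm1\}).$$
These curves occur as the components of the reduction mod $p$ of modular curves
whose level is divisible by $p$.

Write $\overline\Gamma$ for the image of $\Gamma$ in $PSL_2(\R)$. An element of
$PSL_2(\R)$ that conjugates $\overline\Gamma$ to a second such group
$\overline{\Gamma'}$ is represented by an integral matrix of determinant prime
to $p$, and so gives an isomorphism $X_\Gamma\to X_{\Gamma'}$ over $k$. We call
these isomorphisms {\it modular}. For $\Gamma'=\Gamma$ they form a finite group
$B(\Gamma)$. An automorphism of $\Ig(\Gamma,p^n)$ is called modular if it
normalises $D$ and induces an element of $B(\Gamma)$ on $X_\Gamma$. The question
is whether there are any others.

In characteristic 0, the corresponding question for $X_0(N)$ was answered by Ogg
for squarefree $N$ \cite{Ogg77}, and in general by Kenku and Momose \cite{KM88},
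Elkies \cite{Elk90} and Harrison \cite{Ha11}: in genus $\ge2$ the exceptions are
$N=37$, $63$ and $108$. Dose, Lido and Mercuri have treated Cartan curves and
general modular curves of large prime level \cite{DLM20,DLM26}. In
characteristic $p$, attention has centred on $X(N)$ with $p\nmid N$
\cite{Ri02,BCG05}, where $X(11)$ acquires the Mathieu group $M_{11}$ in
characteristic 3 \cite{Ad97,Ra98}. For odd $p$, $\Ig(p)$ is a tame cyclic cover
of the line, a class of curves whose automorphisms are studied in \cite{Ko99}. I
do not know of an earlier determination of the automorphism groups of the Igusa
curves.
\medskip

There are three results.
\begin{itemize}
\item When $\Ig(p^n)$ has genus $\ge 2$, which is when $p^n\ge17$, its
automorphism group is $D$ with exactly two exceptions. The group of $\Ig(17)$ is
$GL_2(\F_3)$ and that of $\Ig(27)$ is dihedral of order 18 (Theorem~\ref{main}).
\item If $p\ge23$, every automorphism of $\Ig(\Gamma,p^n)$ is modular, for all
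$\Gamma$ and all $n\ge1$ (Theorem~\ref{general}).
\item If $p>83$, every isomorphism $X_\Gamma\to X_{\Gamma'}$ that maps the
supersingular points onto the supersingular points is modular
(Theorem~\ref{ss}).
\end{itemize}

The method of Kenku and Momose starts from a description of the endomorphisms of
the Jacobian, which is not available in characteristic $p$. I use the
supersingular points instead, as Ogg did. In the second section, I show that
they determine the cusps and elliptic points. The reason is a local identity for
the Hasse invariant, the analogue of Stieltjes' equilibrium condition for the
zeroes of a hypergeometric polynomial. There is a related result in the theory
of indigenous bundles, where the cusps are given and the supersingular divisor
determines the bundle (see \cite{Ho19}). Modularity then follows from a theorem
of Ihara \cite{Ih75} and the isogeny theorem.

In the third section, I apply this to the normaliser of $D$, and use the Hurwitz
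formula to show that the normaliser is the whole automorphism group. The fourth
section deals with $\Ig(p^n)$ at the small primes other than 3. The last
constructs the new automorphism of $\Ig(27)$ and completes the classification.
No computer calculations are needed.

The case of $p\le19$ with a non-trivial auxiliary level is not settled here, and
I do not claim that the bounds 23 and 83 are the best possible.

\section{Isomorphisms that preserve the supersingular points}

\heading{Notation:}

We regard $k$ as the residue field of a fixed place of $\overline{\Q}$. In this
section $p\ge5$. We put $d=(p-1)/2$.

Let $g$ be the genus of $X_\Gamma$ and $\mu$ the degree of $j$ on it. The map
$j$ is tame and has the same ramification as in characteristic 0. For
$x\in X_\Gamma$, let $e(x)$ be $\infty$ at a cusp, $2$ or $3$ at an elliptic
point of that order, and $1$ otherwise. The genus formula and the
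Eichler--Deuring mass formula are
\begin{equation}\label{mass}
\chi:=2g-2+\sum_x\Bigl(1-\frac1{e(x)}\Bigr)=\frac\mu6,\qquad
\sum_{x\ \mathrm{supersingular}}\frac1{e(x)}=d\chi .
\end{equation}
There are $\lfloor p/12\rfloor$ supersingular values of $j$ other than $0$ and
$1728$. So at least $\mu\lfloor p/12\rfloor$ supersingular points of $X_\Gamma$
have $e(x)=1$.

$A$ denotes the Hasse invariant. By the Kodaira--Spencer isomorphism, we think
of it as a rational section of $(\Omega^1)^{\otimes d}$ on $X_\Gamma$. As a
modular form, it has simple zeroes at the supersingular points and no others.
Therefore
\begin{equation}\label{ordA}
\ord_xA=\frac{d+\varepsilon(x)}{e(x)}-d,
\end{equation}
where $\varepsilon(x)$ is 1 if $x$ is supersingular and 0 if not.
\medskip

\begin{lemma}\label{local}
Let $x$ be a supersingular point with $e(x)=1$. For any local parameter $z$ at
$x$, we have $A=\alpha\,(z+O(z^3))(dz)^d$ with $\alpha\in k^*$.
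\end{lemma}

\begin{proof}
Substituting $z+az^2+\cdots$ for $z$ changes the coefficient of $z^2$ by
$\alpha a(1+2d)$, which is 0. So we may use any parameter on the universal
deformation, and we use the Legendre family. Up to a constant,
$$A=H(\lambda)\,\bigl(\lambda(1-\lambda)\bigr)^{-d}(d\lambda)^d,$$
where $\lambda(1-\lambda)H''+(1-2\lambda)H'-H/4=0$ \cite{Ig58}. At a root of
$H$, the ratio of the second Taylor coefficient of $A$ to the first is
$$\frac{H''}{2H'}-d\,\frac{1-2\lambda}{\lambda(1-\lambda)}
 =-\Bigl(\frac12+d\Bigr)\frac{1-2\lambda}{\lambda(1-\lambda)}=0.\qedhere$$
\end{proof}

In the next two lemmas, $u:X_\Gamma\to X_{\Gamma'}$ is an isomorphism that maps
the supersingular points onto the supersingular points.

\begin{lemma}\label{signature}
We have $e(ux)=e(x)$ for all $x$ in each of the following cases:
\begin{enumerate}
\item[(i)] $p>83$;
\item[(ii)] $p\ge13$, $\Gamma'=\Gamma$ and $u$ preserves the elliptic points of
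each order.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the function $u^*A/A$. By \eqref{ordA},
$$\ord_xR=(d+\varepsilon(x))\Bigl(\frac1{e(ux)}-\frac1{e(x)}\Bigr),$$
which is prime to $p$ unless $e(ux)=e(x)$. Suppose that the conclusion fails.
Then $dR/R$ is a non-zero differential. Its poles are simple and are the points
with $e(ux)\ne e(x)$. By Lemma~\ref{local}, it vanishes at every supersingular
point with $e(x)=e(ux)=1$. We compare the numbers of zeroes and poles.
\smallskip

For (i): By symmetry we can assume that $\mu\ge\mu'$. Let $b$ and $b'$ be the
numbers of points with $e>1$ on the two curves. There are $\mu+2-2g$ points of
$X_\Gamma$ above $j=0,1728,\infty$, so $2g-2+b\le\mu$. In the same way
$b'\le\mu+2$. The second curve has at most $b'-1$ elliptic points and
$\lfloor p/12\rfloor\ge7$, so
$$7\mu-(b'-1)\le 2g-2+b+b'.$$
This gives $7\mu\le3\mu+3$, which is impossible.
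\smallskip

For (ii): If $X_\Gamma$ has $c$ cusps, there are at most $2c$ poles and at least
$\mu$ zeroes. By \eqref{mass},
$$\mu\le2g-2+2c\le2(2g-2+c)+2\le2\lfloor\mu/6\rfloor+2 .$$
Hence $\mu\le2$. But then $g=0$ and $c=1$, and the first inequality fails.
\end{proof}

We recall Ihara's theorem \cite{Ih75}. For $M\ge3$ prime to $p$, the curves
$X(M)$ have compatible models over $\F_{p^2}$, on which Frobenius sends a curve
with level structure $(E,\phi)$ to $(E^{(p^2)},p^{-1}\phi^{(p^2)})$. The action
of $SL_2(\Z/M\Z)$, the maps given by isogenies of degree prime to $p$, and all
supersingular points are rational over $\F_{p^2}$. The theorem is that
\smallskip

\noindent (*) a connected \'etale cover of $X(M)_{\F_{p^2}}$ in which every
supersingular point splits completely is trivial.
\smallskip

\noindent Taking quotients gives a model of each $X_\Gamma$ over $\F_{p^2}$,
again with rational supersingular points.

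\begin{lemma}\label{modular}
If $p\ge23$ and $e(ux)=e(x)$ for all $x$, then $u$ is modular.
\end{lemma}

\begin{proof}
There are three steps.
\smallskip

{\it The field of definition.} The number of supersingular points is at least
$\max(3,d\chi)$. As $\chi\ge2g-1$ and $d\ge11$, this exceeds $2g+2$, which
bounds the number of fixed points of a non-trivial automorphism. Since $u$
agrees with its conjugates over $\F_{p^2}$ at all of these points, it is defined
over $\F_{p^2}$. Also $u^*A=\kappa A$ for a constant $\kappa$, by \eqref{ordA}.
\smallskip

{\it Lifting $u$ to higher level.} Take any $M'\ge3$ prime to $p$ with
$\Gamma(M')\subset\Gamma'$, and let $M$ be $M'$ times the level of $\Gamma$. Use
$u$ to map $X(M)$ to $X_{\Gamma'}$, and let $Z$ be the normalisation of
$X(M)\times_{X_{\Gamma'}}X(M')$. By Abhyankar's lemma, $Z\to X(M)$ is \'etale,
and $Z\to X(M')$ is \'etale away from the cusps. We claim that every
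supersingular point of $Z$ is rational over $\F_{p^2}$.

At a supersingular point of $X(M)$, choose an $\F_{p^2}$-rational parameter $z$
and let $\alpha$ be as in Lemma~\ref{local}. As $2(p-1)(d+1)=p^2-1$, the value of
$\alpha^{2(p-1)}$ does not depend on $z$. Nor does it depend on the point or on
$M$. Indeed, any two supersingular points are linked by changes of level
structure and isogenies of degree prime to $p$. The corresponding maps are
rational over $\F_{p^2}$, are \'etale at these points, and multiply $A$ by
elements of $\F_p^*$.

Let $\zeta$ be a supersingular point of $Z$. Choose $z,\alpha$ and $z',\alpha'$
at its two images, and let $s$ be the value of $z'/z$ at $\zeta$. Then
$\alpha's^{d+1}=\kappa\alpha$, so $s^{p^2-1}=\kappa^{2(p-1)}$ is independent of
$\zeta$. Above a supersingular point with $e=1$, the fibre product is smooth, so
$\zeta$ and $s$ are rational. It follows that $s\in\F_{p^2}$ for every $\zeta$.
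In general, the fibre product has a local equation
$z'^e=(\text{unit})\,z^e$, whose branches are distinguished by their slopes $s$.
So each branch is rational, which proves the claim.

By (*), $Z\to X(M)$ has a section. That is, $u$ lifts to a map $X(M)\to X(M')$.
\smallskip

{\it Finding the matrix.} Let $\cF$ be the union of the fields $k(X(M))$. The
last step, applied to $u$ and $u^{-1}$, shows that $u^*$ extends to an
automorphism $\tilde u$ of $\cF$. Conjugation by $\tilde u$ is an isomorphism
between two open subgroups of
$$\Gal(\cF/k(j))=\Bigl(\prod_{\ell\ne p}SL_2(\Z_\ell)\Bigr)\big/\{\pm1\}.$$
Fix $\ell$, follow this isomorphism by the projection to $PSL_2(\Z_\ell)$, and
restrict to an open product subgroup small enough to have torsion-free
pro-$\ell$ image. The resulting map has open image and kills the factors at
primes other than $\ell$. It induces an automorphism of
$\mathfrak{sl}_2(\Q_\ell)$, so near the identity it is conjugation by an element
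of $GL_2(\Q_\ell)$.

Thus elliptic curves with invariants $j$ and $u^*j$ have isomorphic rational
$\ell$-adic Tate modules over a finite extension of $k(X_\Gamma)$, and the
isomorphism is unique up to a scalar. Over a large enough finite field of
constants, the two representations therefore differ by a character. Its square
is trivial, because both determinants are cyclotomic. By the isogeny theorem over
global function fields \cite{Za75}, the two curves are isogenous over a finite
extension.

An isogeny of ordinary elliptic curves is a composite of an isogeny of degree
prime to $p$ with Frobenius and Verschiebung maps. Hence
$u^*j=(\gamma^*j)^{p^i}$, where $i\in\Z$ and $\gamma$ is an integral matrix of
positive determinant prime to $p$, acting on $\cF$ in the usual way. Neither
$u^*j$ nor $\gamma^*j$ is a $p$th power in $\cF$, so $i=0$. Then
$(\gamma^*)^{-1}\tilde u$ fixes $j$, and after multiplying $\gamma$ by an element
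of $SL_2(\Z)$ we have $u^*=\gamma^*$ on $k(X_{\Gamma'})$.

Finally, a matrix that fixes $j$ is a scalar multiple of an element of
$SL_2(\Z)$, as the generic elliptic curve has endomorphism ring $\Z$. So, modulo
scalars, the matrices acting trivially on $k(X_\Gamma)$ are just those of
$\overline\Gamma$, and likewise for $\Gamma'$. Therefore $\gamma$ conjugates
$\overline\Gamma$ to $\overline{\Gamma'}$.
\end{proof}

Lemmas~\ref{signature}(i) and \ref{modular} together give

\begin{theorem}\label{ss}
Let $p>83$ and let $\Gamma,\Gamma'\subset SL_2(\Z)$ be congruence subgroups of
level prime to $p$. Every isomorphism $X_\Gamma\to X_{\Gamma'}$ over
$\overline{\F}_p$ that maps the supersingular points onto the supersingular
points is modular.
\end{theorem}

We need one more fact. A finite group is said to act tamely on a curve if all
point stabilisers have order prime to $p$.

\begin{lemma}\label{tame}
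$B(\Gamma)$ acts tamely on $X_\Gamma$.
\end{lemma}

\begin{proof}
Let $v\ne1$ be an element with a fixed point. It is the reduction of an
automorphism, given by a matrix, of the smooth model of $X_\Gamma$. The fixed
locus on that model is a relative Cartier divisor, so there is also a fixed point
in characteristic 0. If this is not a cusp, $v$ comes from an element of finite
order in $PGL_2(\Q)$ and $v^{12}=1$. If it is a cusp, $v$ multiplies the Tate
parameter there by a root of unity in $k$. In both cases the order of $v$ is
prime to $p$.
\end{proof}

\section{Automorphisms of Igusa curves: Generalities}

\heading{Notation:}

$X=X_n$ is $\Ig(\Gamma,p^n)$ and $G=\Aut(X)$. $P$ is the Sylow $p$-subgroup of
$D$. For odd $p$, the group $D$ is cyclic and $X/P=X_1$.

We use the following facts from \cite{Ig68} and \cite[Ch.~12]{KM85}. The map
$X\to X_\Gamma$ is totally ramified at the supersingular points. For $p\ge5$,
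its ramification index is $e(x)$ at an ordinary point $x$ and is at most 2 at a
cusp. If also $-1\in\Gamma$, the cusps are unramified and $X_1$ is obtained by
adjoining a $d$th root of $A/(dj)^d$.

For a finite subgroup $H$ of $G$ and $x\in X$, let $\delta_H(x)$ be the exponent
at $x$ of the different of $X\to X/H$, divided by the order of the stabiliser
$H_x$. It equals $1-1/\#H_x$ in the tame case and is at least 1 in the wild case.
The Hurwitz formula reads
$$\chi_H:=\frac{2g(X)-2}{\#H}=2g(X/H)-2+\sum_{x\in X/H}\delta_H(x).$$
\medskip

\begin{lemma}\label{kummer}
Let $p\ge19$ and $n=1$. An element of $G$ that normalises $D$ induces an
automorphism $v$ of $X_\Gamma$ which preserves the supersingular points and the
elliptic points of each order. If $p\ge23$, then $v\in B(\Gamma)$.
\end{lemma}

\begin{proof}
Dividing $X$ by the diamond operator $-1$, we can assume that $-1\in\Gamma$. The
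ramification indices show that $v$ preserves the supersingular points and the
ordinary elliptic points of each order.

By Kummer theory, there is an integer $c$ with
$\ord_{vx}A\equiv c\ord_xA \pmod d$ for all $x$. At a supersingular point,
\eqref{ordA} gives $e(x)\ord_xA\equiv1$, and so $e(x)\equiv c\,e(vx) \pmod d$.
Choosing $x$ with $e(vx)=1$ shows that we can take $c\in\{1,2,3\}$. Choosing $x$
with $e(x)=1$ then gives $c\,e(vx)\equiv1$, where $1\le c\,e(vx)\le9\le d$. Thus
$c=1$, and $v$ preserves $e$ at the supersingular points as well.

The last statement follows from Lemmas~\ref{signature}(ii) and \ref{modular}.
\end{proof}

Suppose now that $g(X)\ge2$, so that $G$ is finite, and that either $P\ne1$ or
$p\ge19$. Let $N$ be the normaliser in $G$ of $P$ if $P\ne1$, and of $D$ if
$P=1$. The supersingular points are exactly the fixed points of the group being
normalised, so $N$ preserves them.

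\begin{lemma}\label{fusion}
Assume that $N/P$ acts tamely on $X/P$.
\begin{enumerate}
\item[(a)] Two supersingular points in the same $G$-orbit are in the same
$N$-orbit.
\item[(b)] For supersingular $x$, the index $[G_x:N_x]$ is a power of $p$ and
$\delta_G(x)\ge\delta_N(x)$.
\end{enumerate}
Consequently $\chi_G\ge S-2$, where $S$ is the sum of $\delta_N$ over the
supersingular points of $X/N$.
\end{lemma}

\begin{proof}
The stabiliser $G_x$ is the semidirect product of a normal $p$-group $W_x$ and a
cyclic group of order prime to $p$. Let $x,x'$ be supersingular with
$\sigma x=x'$, $\sigma\in G$.
\smallskip

For $P=1$: The subgroups $D$ and $\sigma D\sigma^{-1}$ of $G_{x'}$ have the same
order, which is prime to $p$. They are therefore conjugate in $G_{x'}$, by the
Schur--Zassenhaus theorem. This gives (a). For the same reason $D$ lies in a
cyclic complement to $W_x$. That complement is contained in $N$, so $[G_x:N_x]$
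is a power of $p$. If $G_x\ne N_x$, then $\delta_G(x)\ge1>\delta_N(x)$.
\smallskip

For $P\ne1$: By the tameness assumption, $P$ is its own normaliser in the
$p$-group $W_x$. Hence $W_x=P$, and also $W_{x'}=P$. So $\sigma$ normalises $P$.
This gives (a) and shows that $G_x=N_x$.
\end{proof}

Now let $p\ge23$. There are at least three totally ramified points and
$\#D\ge11$, so $g(X)\ge2$. We show that $G=N$, first for $n=1$ and then for
$n\ge2$.

In both cases $N$ normalises $D$ and $N/D\subset B(\Gamma)$. For $n=1$ this is
Lemma~\ref{kummer}. For $n\ge2$ it follows from the result for $n=1$, applied to
$N/P\subset\Aut(X_1)$. By Lemma~\ref{tame}, the assumption of Lemma~\ref{fusion}
holds. From here on, the argument is the same for all $n$.

Let $Y=X/N$. For $y\in Y$ below $x\in X_\Gamma$, put
$e^*(y)=e(x)\cdot\#(N/D)_x$. The map $X\to Y$ is tame away from the
supersingular points, and its ramification index above an ordinary point $y$ is
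$e^*(y)$. Dividing \eqref{mass} by $\#(N/D)$ gives
$$\chi^*:=2g(Y)-2+\sum_y\Bigl(1-\frac1{e^*(y)}\Bigr)>0,\qquad
\sum_{y\ \mathrm{supersingular}}\frac1{e^*(y)}=d\chi^*.$$
Let $h$ be the number of supersingular points of $Y$. The second formula shows
that
\begin{equation}\label{small}
\chi^*\le h/11 .
\end{equation}
As $Y$ has a cusp, the first shows that $\chi^*=1/6$ or $\chi^*\ge1/4$. We must
have $h\ge3$. Otherwise $d\chi^*$, a sum of at most two unit fractions that is at
least $11/6$, would equal 2. This would force $\chi^*=1/6$ and $p=25$.

The stabiliser in $N$ of a point above a supersingular $y$ has order at least
$d\,e^*(y)$, so $S\ge h-\chi^*$. The Hurwitz formula for $N$ gives
$\chi_N\le S+\chi^*$. With Lemma~\ref{fusion} and \eqref{small}, we find
$$[G:N]=\frac{\chi_N}{\chi_G}\le1+\frac{2+\chi^*}{S-2}
\le1+\frac{22+h}{10h-22}\le\frac{33}8 .$$
So the map $Y\to X/G$ has degree at most 4.

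Suppose that its degree is not 1. By Lemma~\ref{fusion}(b), it is unramified at
each supersingular point $y$. The fibre through $y$ therefore contains another
point $y'$, with ramification index at most 3. By Lemma~\ref{fusion}(a), the $h$
points $y'$ obtained in this way are distinct and are not supersingular. A point
of $X$ above $y'$ has a stabiliser of order at least $d$ in $G$, and so of order
at least $d/3>3$ in $N$. Hence $e^*(y')\ge4$. Counting one cusp and $h-1$ of
these points different from it, we get
$$\chi^*\ge-2+1+\tfrac34(h-1)=\frac{3h-7}4 .$$
For $h\ge3$ this contradicts \eqref{small}. Thus $G=N$.

Conversely, when $-1\in\Gamma$, every element of $B(\Gamma)$ lifts to $X$. It is
given by an isogeny of degree prime to $p$, determined up to sign, and this
transports a generator of $\ker V^n$ up to sign. We have proved

\begin{theorem}\label{general}
Let $p\ge23$, let $n\ge1$ and let $\Gamma\subset SL_2(\Z)$ be any congruence
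subgroup of level prime to $p$. Every automorphism of $\Ig(\Gamma,p^n)$ is
modular. If $-1\in\Gamma$, there is an exact sequence
$$1\to D\to\Aut(\Ig(\Gamma,p^n))\to B(\Gamma)\to1 .$$
\end{theorem}

\section{The curves $\Ig(p^n)$ for $p\le19$, $p\ne3$}

From now on $\Gamma=SL_2(\Z)$, so that $B(\Gamma)$ is trivial and $D$ is cyclic.
Theorem~\ref{general} gives $G=D$ for $p\ge23$.

For $p\ge5$, Igusa's genus formula \cite{Ig68} is
\begin{equation}\label{genus}
2g(X_n)-2=\frac{(p-1)(p^{2n-1}+1)}{24}-h-\frac{p^{n-1}(p-1)}2,
\end{equation}
where $h$ is the number of supersingular values of $j$. For $p^n=8,9,16,27,32$
the genus is $0,0,1,6,7$ respectively. So $g(X)\ge2$ exactly when $p^n\ge17$.

\begin{lemma}\label{criterion}
Let $p^n\ge17$ and $n\ge2$. If the normaliser $N$ of $P$ is $D$, then $G=D$.
\end{lemma}

\begin{proof}
We have $\chi_D=S-2+\epsilon$, where $\epsilon$ comes from those of $j=0,1728$
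that are ordinary. For $p=2,3$ we have $\epsilon=0$. For $p=5$ we have
$\epsilon=1/2$ and, by \eqref{genus}, $\chi_D\ge1$. For $p\ge7$ we have
$\epsilon\le7/6$ and $\chi_D>3$. In each case Lemma~\ref{fusion} gives
$[G:D]\le\chi_D/(\chi_D-\epsilon)\le2$. So $D$ is normal in $G$, hence so is $P$,
and $G=N=D$.
\end{proof}

Since $P$ is cyclic, an element of $N$ acts on every curve between $X$ and $X/P$,
and it preserves their supersingular points. For $p\ge5$ it is therefore enough
to prove
\smallskip

\noindent (+) an automorphism of $X_1$ that lifts to $X_2$ is a diamond operator.
\smallskip

We use the following description of $X_1$ and $X_2$ for $p\ge5$
(\cite[\S1]{Se73} and \cite{Ka75}). Write $E_w$ for the mod $p$ $q$-expansion of
the Eisenstein series of weight $w$ with constant term 1, and
$\theta=q\,d/dq$. The function field of $X_1$ is generated by $E_4$ and $E_6$,
subject to $E_{p-1}=1$, and contains $E_2=E_{p+1}$. That of $X_2$ is obtained by
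adjoining $y=\sum\sigma_{p-2}(m)q^m$, which satisfies
\begin{equation}\label{psi}
y-y^p=\psi:=-\tfrac1{24}\theta^{p-2}E_2,\qquad
\theta\psi=\tfrac1{24}(E_2^p-E_2).
\end{equation}
Here $\theta^{p-2}E_{p+1}$ is a form of weight $p^2-1$. It is non-zero at every
supersingular point, because $E_{p+1}$ is, and because $\theta$ acts there on
forms of weight $w$ as multiplication by $wE_{p+1}/12$. So $\psi$ is a function
of $j$ whose poles are the supersingular values, with orders $(p+1)/e$. On $X_1$
the orders are $d(p+1)/e$. These are prime to $p$, so they are preserved by any
automorphism of $X_1$ that lifts to $X_2$.

\heading{$p=19$}

We first take $n=1$, where the genus is 3. By Lemma~\ref{kummer}, an element of
$N$ fixes the ordinary elliptic point $j=0$ and the two supersingular points
$j=1728$ and $j=7$. So $N=D$. As $p>2g(X)+1$, the group $G$ acts tamely. By
Lemma~\ref{fusion}, $X\to X/G$ has two branch points of index 9, and there must
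be a third as $\chi_G>0$. Hence $\chi_G\ge5/18$, while $\chi_D=4/9$. It follows
that $G=D$. This also proves (+).

\heading{$p=17$}

The relation $E_{16}=1$ reads $2E_4^4+11E_4E_6^2=13$, or
$$11(E_4E_6)^2=13E_4-2E_4^5 .$$
So $X_1$ is isomorphic to the Bolza curve $y^2=x^5-x$, whose automorphism group
in this characteristic is $GL_2(\F_3)$ \cite{Ig60}. This is the first exception.

An automorphism that lifts to $X_2$ cannot exchange the supersingular points
$j=0$ and $j=8$, where $\psi$ has poles of different orders. A point stabiliser
in $GL_2(\F_3)$ is cyclic, so has order at most 8. There are 8 diamond operators,
and (+) follows.

\heading{$p=13$}

$X_1$ has genus 1 and a single supersingular point. At most 6 automorphisms fix
that point, and there are 6 diamond operators.

\heading{$p=5,7,11$}

$X_1$ has genus 0, with a coordinate $t$ on which the diamond operators act by
the $d$th roots of unity. Ramanujan's formulae for $\theta E_4$ and $\theta E_6$,
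together with \eqref{psi}, give the following table. The last column is up to a
non-zero constant.
$$\begin{array}{c|c|c|c|c}
p & t & E_2 & \theta t & d\psi/dt\\ \hline
5 & E_6 & t & (t^2-1)/2 & t^3+t\\
7 & E_4 & t^2 & (t^3-1)/3 & t^{11}+t^8+t^5+t^2\\
11 & E_4=1/E_6 & 5t^3+7t^{-2} & 9(t^4-t^{-1}) & t^{29}+t^{24}+\cdots
\end{array}$$
So $\psi$ is a Laurent polynomial in $t^d$, of degree $r=4,12,30$ in $t$, in
which $t^r$ and $t^{r-d}$ both occur.

The supersingular points are $t=\infty$ and, for $p=11$, also $t=0$, where the
pole has order 20. An automorphism that lifts to $X_2$ therefore has the form
$t\mapsto at+b$, with $b=0$ if $p=11$. By Artin--Schreier theory,
$$\psi(at+b)=\lambda\psi(t)+f^p-f$$
for some $\lambda\in\F_p^*$ and some Laurent polynomial $f$ of degree at most
$r/p$. The exponents $r$, $r-1$ and $r-d$ are prime to $p$ and greater than
$r/p$, so they do not occur in $f^p-f$. Comparing their coefficients gives
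$a^r=\lambda$, $b=0$ and $a^{r-d}=\lambda$. Thus $a^d=1$, which proves (+).
\bigskip

For $p=2$ and $3$ we have $D=P$, and $X$ is \'etale over the affine line with
coordinate $w=1/j$. This cover is defined over $\F_p$. For $x\in\F_{p^m}$, let
$\rho_m(x)\in D$ be the $p^m$-Frobenius element at $w=x$. It is 1 at the cusp
$w=0$. Elsewhere it is the unit root of Frobenius of an elliptic curve over
$\F_{p^m}$ with $j=1/x$, taken mod $p^n$ and up to sign.

\begin{lemma}\label{frob}
Let $p=2$ or $3$ and suppose that $\rho_1(1)$ generates $D$. If $w\mapsto1-w$
lifts to $X$, then $\rho_m(x)\rho_m(1-x)=\rho_1(1)^m$ for all $x\in\F_{p^m}$.
\end{lemma}

\begin{proof}
The character defining the cover and its pullback have the same kernel on the
geometric fundamental group. So $\rho_m(1-x)=\rho_m(x)^i\kappa^m$ for some
integer $i$ and some $\kappa\in D$. Taking $x=0$ gives $\kappa=\rho_1(1)$, and
then $x=1$ gives $i\equiv-1 \pmod{\#D}$.
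\end{proof}

\heading{$p=2$}

Here $n\ge5$. The group $N$ acts on $X_4$, which has genus 1. It fixes the
supersingular point and normalises the cyclic group of 4 diamond operators. An
elliptic curve in characteristic 2 with an automorphism of order 4 has
automorphism group $SL_2(\F_3)$, in which a cyclic subgroup of order 4 has index
2 in its normaliser. So exactly one non-trivial automorphism of the affine
$w$-line lifts to $X_4$. Being unique, it is defined over $\F_2$, and so is
$w\mapsto1-w$.

We check that it does not lift to $X_5$. Over $\F_2$, a curve with $j=1$ has
trace $\pm1$. The unit root of $T^2-T+2$ is $-5$ mod 32, which generates
$(\Z/32\Z)^*/\{\pm1\}$. Over $\F_4$, the trace $\pm3$ belongs to the
discriminant $-7$ and so to $j=1$. The two values of $j$ outside $\F_2$ therefore
have trace $\pm1$, and the unit root of $T^2-T+4$ is $13$ mod 32.
Lemma~\ref{frob} would give $13^2\equiv\pm5^2 \pmod{32}$, which is false. Hence
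$N=D$, and $G=D$ by Lemma~\ref{criterion}.

\section{Construction of a new automorphism}

We keep the notation of the last section and take $p=3$.

\medskip
\noindent{\bf Conventions:}
\smallskip

$C_W$ denotes the elliptic curve $\eta^2=\xi^3+\xi^2-W$, which has $j=1/W$. Its
Frobenius twist is $C_{W^3}$. We use $C_w$ as the generic elliptic curve.
\bigskip

We first write down the Verschiebung. Adjoin a root $z$ of $z^3-z=\eta$ to the
function field of $C_W$ and put $s=\xi-z^2+1$. The equation of the curve becomes
$s\bigl((s-1)^2-z^2\bigr)=W$. The extended field is generated by
\begin{equation}\label{V}
\xi'=W-W/s,\qquad \eta'=-zW/s,
\end{equation}
and these satisfy $\eta'^2=\xi'^3+\xi'^2-W^3$. We obtain a separable isogeny
$C_{W^3}\to C_W$ of degree 3, which is $\pm V$. Its kernel is generated by
$(W,W)$.

As this generator is rational over $k(w)$ when $W=w$, the Galois group acts on
$\ker V^n$ through $1+3\Z_3$. So the function field of $X_n$ is the field of
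definition of a generator of $\ker V^n$. We find it by taking successive
preimages of the point $(w,w)$ of $C_{w^3}$.

The first preimage is defined over $k(z)$, where $z^3-z=w$. For it, $W=w^3$ and
$s=(z-1)(z^2-1)$, so that $\eta'=-z^4(z-1)(z+1)^2$ by \eqref{V}. The second
preimage then gives the model
$$\Ig(27):\quad y^3-y=z^7+z^6-z^5-z^4,\qquad 1/j=z^3-z .$$

Choose $c,\kappa\in k$ with $c^3=c-1$ and $\kappa^3-\kappa=1-c^2$, and put
$z=x+c$. The right hand side of the equation expands to
$$x^7+(c+1)x^6-x^5+(c+1)^2x^3-(c-1)x^2-(c-1)^2x+1-c^2 .$$
Since $(c-1)^3=c+1$, this is $x^7-x^5+f^3-f$, where
$$f=(c-1)x^2+(c-1)^2x+\kappa .$$
With $v=y-f$, the model becomes
\begin{equation}\label{model}
v^3-v=x^7-x^5,\qquad 1/j=x^3-x-1 .
\end{equation}
This has the involution $u:(x,v)\mapsto(-x,-v)$. It acts on $w=1/j$ by
$w\mapsto1-w$, so it normalises $D$ and is not in $D$. A generator of $D$ acts by
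$x\mapsto x\pm1$, which does not commute with $u$. Hence $\langle D,u\rangle$ is
dihedral of order 18.
\medskip

There are no further automorphisms of $\Ig(27)$. By the Castelnuovo--Severi
inequality, a curve whose function field has two different rational subfields of
index 3 has genus at most 4. Our curve has genus 6, so $G$ acts on the $x$-line,
with kernel of order 3. It fixes the only branch point $x=\infty$, and so acts by
maps $x\mapsto ax+b$. For such a map, there is a $\lambda=\pm1$ for which
$$(ax+b)^7-(ax+b)^5-\lambda(x^7-x^5)$$
has the form $f_1^3-f_1$ with $\deg f_1\le2$. The coefficients of $x^7$, $x^5$
and $x^4$ give $a^7=a^5=\lambda$ and $b^3=b$. This leaves 6 possibilities, so
$\#G=18$.
\medskip

Finally, let $n\ge4$. The group $N$ acts on $X_3$, so the only possible
non-trivial element of $N/D$ is $w\mapsto1-w$. We check that it does not lift to
$X_4$. The curves $C_1$ and $C_{-1}$ have 3 and 6 points over $\F_3$. The unit
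roots of $T^2-T+3$ and $T^2+2T+3$ are $16$ and $-23$ mod 81, and 16 generates
$(\Z/81\Z)^*/\{\pm1\}$. Lemma~\ref{frob}, at the fixed point $w=-1$, would give
$23^2\equiv\pm16 \pmod{81}$. But $23^2\equiv43$. Hence $N=D$, and $G=D$ by
Lemma~\ref{criterion}.

This was the last case.

\begin{theorem}\label{main}
Suppose that $\Ig(p^n)$ has genus $\ge2$, that is, $p^n\ge17$. Its automorphism
group over $\overline{\F}_p$ is the group $D=(\Z/p^n\Z)^*/\{\pm1\}$ of diamond
operators, with exactly two exceptions.
\begin{enumerate}
\item $\Ig(17)$ is the curve $y^2=x^5-x$. Its automorphism group is
$GL_2(\F_3)$, in which $D$ has index $6$.
\item $\Ig(27)$ is the curve \eqref{model}. Its automorphism group is dihedral of
order $18$, generated by $D$ and $u:(x,v)\mapsto(-x,-v)$.
\end{enumerate}
\end{theorem}
\medskip

{\it Remarks:}
\begin{enumerate}
\item The congruence $23^2\equiv16$, which fails mod 81, does hold mod 27.
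Lemma~\ref{frob} requires this, so it is an independent check on the existence of
$u$.
\item The involution $u$ resembles the one that Harrison found on $X_0(108)$
\cite{Ha11}. It maps no cusp to a cusp: the nine cusps go to the nine points
above $j=1$. It also needs a larger field of definition than the modular
automorphisms. These are defined over $\F_3$, while $u$ acts by
$z\mapsto-z-c$, and $c$ generates $\F_{27}$.
\end{enumerate}

\end{document}
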